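\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\RF}{\mathsf{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\SSS}{\mathsf{S}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CA}{\mathsf{CA}}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\dom}{\mathrm{dom}\,}
\newcommand{\und}{{\uparrow}}
\newcommand{\cst}{\mathbf{c}}
\newcommand{\rem}[1]{\smallskip\noindent{\small{\bfseries Remark.} #1}\smallskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title{Bar recursion, type by type:\\
dependent choice, reflection and comprehension}
\author{Claude}
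\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}
We determine which numerical functions can be defined by bar recursion when the type of the
recursion is fixed.

Spector \cite{Spe} showed that G\"odel's system $\TT$, with bar recursion at all finite types,
interprets classical analysis. For sequences of integers or of reals (type levels $0$ and $1$), the
strength of his operator is known from the work of Howard and Kreisel \cite{HK,How1,How2,How3}. It is
that of bar induction, and is measured by the Bachmann--Howard ordinal. The next case, \emph{bar
recursion of type 2}, was already the obstacle at the Stanford seminar of 1963, which sought a
constructive justification of Spector's proof (see \cite{Fef}). Counting types in the interpretations of
Spector and Howard gives lower bounds, such as $\Sigma^1_2$ choice at type~2. As far as we know, the
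exact strength has remained unknown at type~2 and at every higher type.

The same question arises for two operators which go back to Berardi, Bezem and Coquand \cite{BBC}: the
modified bar recursion of Berger and Oliva \cite{BO1}, and the update recursion of Berger \cite{Ber}.
Powell \cite{Pow} proved that they define each other when all types are allowed.

We answer the question for the three operators, at every level $n\ge1$. The definable functions are
the provably recursive functions of the following theories, all taken with full induction:
\begin{itemize}
\item for Spector's operator on sequences of level $n$, with values of level $l\ge n+1$,
\emph{reflection of $\Pi^1_l$ formulas in $\beta_{n-1}$-models};
\item for the same operator with values of level $\le n+1$, and for modified bar recursion of level $n$,
\emph{$\Sigma^1_n$ dependent choice};
\item for update recursion of level $n$, \emph{$\Pi^1_n$ comprehension}.
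\end{itemize}
In particular, \emph{bar recursion of type 2 has exactly the strength of Kripke--Platek set theory
with first order reflection}.

The starting point is the argument by which Krivine \cite{Kri}, after \cite{BBC,BO1}, realizes dependent
choice. If the operator fails on a finite sequence, it fails on a longer one. The infinite sequence
obtained in this way is made into a single argument, an oracle. A computation which stops reads only
finitely many entries of the oracle, and this gives a contradiction. Two formulas play different roles
in that argument. One says that the operator fails, and is needed only to continue the construction.
The other says that the entries are correct, and must hold of the whole sequence. We keep their
complexities apart. This gives an axiom scheme which proves that the operator is total, and which the
operator interprets in return.

Section~\ref{defs} contains the definitions and the main theorem. In section~\ref{invariant}, we
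introduce this scheme and identify it with reflection. Section~\ref{upper} gives the upper bounds. The
lower bounds are proved in section~\ref{dialectica} by functional interpretation, and in
section~\ref{realiz} by realizability. In section~\ref{conseq}, we deduce that the hierarchies are strict,
and we treat type~2. We introduce no new ordinal notations: ordinal descriptions at type~2 come from the
existing analyses of reflection.

\section{Operators and theories}\label{defs}

\subsection*{Subsystems of analysis}
The language has variables for integers and for \emph{reals} $f:\NN\to\NN$, and terms for the operations
which are primitive recursive in reals. A real $h$ codes a sequence of reals $h_0,h_1,\ldots$
Formulas may contain parameters, and $R$ always denotes a quantifier free formula.

Let $\EE$ be the classical theory which consists of the defining equations and of induction for
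\emph{all} formulas. The theory $\ACA$ is $\EE$ together with the scheme
$$\exists g\,\forall i\,\forall x\,\big(R(i,x)\to R(i,g(i))\big).\eqno(\mu)$$
This is arithmetical comprehension with full induction, written with function variables.
The theories $\Pi^1_n$-$\CA$, $\Sigma^1_n$-$\DC$ and $\BI$ are obtained by adding to $\ACA$,
respectively, $\Pi^1_n$ comprehension, $\Sigma^1_n$ dependent choice, and transfinite induction for all
formulas along the well orderings of $\NN$. Our reference is \cite{Sim}. Because of full induction, the
classes $\Sigma^1_n$ and $\Pi^1_n$ are closed under bounded numerical quantifiers. The class $\Pi^1_0$
consists of the arithmetical formulas.

We define classes $P_j$ of normal forms. $P_0$ consists of the formulas $\forall x\,R$, and $P_{j+1}$
of the formulas $\forall f\,\neg A$ with $A\in P_j$. In $\ACA$, every $\Sigma^1_{j+1}$ formula is
equivalent to some $\exists f\,A$ with $A\in P_j$ (Kleene's normal form), and each class $P_j$ has a
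universal formula.

A \emph{$\beta_m$-model} is a real $M$ such that $\{M_i\;;\;i\in\NN\}$ is an $\omega$-model of $\ACA$ for
which the $\Pi^1_m$ formulas, with parameters in this set, are absolute. This is a $\Pi^1_m$ property
of $M$, since it is enough to ask that the $\Pi^1_m$ formulas true in $M$ be true. For a fixed formula
$\varphi$, the relation $M\models\varphi$ is arithmetical. The theory $\RF(m,l)$ is $\ACA$ together with
the \emph{reflection scheme}
$$\varphi(f)\to\exists M\,\big(M\mbox{ is a $\beta_m$-model},\ f\in M,\ M\models\varphi(f)\big)$$
where $\varphi$ is $\Pi^1_l$ and all its real parameters are coded in $f$. We write $\RF(m,\infty)$
for the union of these theories. Thus $\RF(m,0)$ says that every real belongs to a $\beta_m$-model.

We use two known facts.

\smallskip\noindent
(F1)~~$\RF(0,\infty)$ is equivalent to $\BI$ (Friedman \cite{Fri}; see \cite[VIII.5]{Sim}).

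\smallskip\noindent
(F2)~~For $n\ge1$, $\RF(n,0)$ proves $\Pi^1_n$-$\CA$. Conversely, $\Pi^1_n$-$\CA$ has a definable inner
model of $\RF(n,0)$ with the same integers, namely the whole universe if $n\le2$ and the constructible
reals otherwise \cite[VII.2 and VII.5--7]{Sim}. So the two theories have the same arithmetical theorems.

\subsection*{Continuous functionals}
Types are built from $0$ (the integers) by $\rho\to\sigma$, $\rho\times\sigma$ and $\rho^*$ (finite lists).
We write $1$ for $0\to0$. The \emph{level} of $0$ is $0$. That of $\rho\to\sigma$ is the maximum of the
level of $\rho$ plus one and the level of $\sigma$. Products and lists do not raise the level.
G\"odel's system $\TT$ has primitive recursion at every type.

\smallskip\noindent
{\bfseries Notations.} A list $s$ has length $|s|$ and entries $s_i$. The empty list is $\langle\rangle$,
and $s*x$ is $s$ followed by $x$. If $\alpha$ is a sequence, $\bar\alpha i$ is the list of its first $i$
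entries. We set $s@\beta=\lambda i\,(\mbox{if }i<|s|\mbox{ then }s_i\mbox{ else }\beta i)$, and
$\hat s=s@0$, where $0$ denotes the zero functional of any type.

\smallskip
Let $D_\sigma$ be the Scott--Ershov domain of partial continuous functionals of type $\sigma$, with
$D_0=\NN\cup\{\und\}$. The \emph{total} elements are the integers, the pairs and lists of total elements,
and the functions which send total elements to total elements. Up to extensional equality, they form
the model $\CC$ of Kleene and Kreisel. We have $\CC_1=\NN^\NN$. In $\CC$, every type of level $\le n+1$
is a $\TT$-definable retract of a type $\sigma\to0$ with $\sigma$ of level $n$. See \cite{LN} for these facts.

An element of $D_\sigma$ is an ideal of compact elements, so it is coded by a real, and application is
arithmetical. A closed term built from $\TT$ and least fixed points denotes a recursively enumerable
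ideal, and $\ACA$ proves the equations which define it.

The next lemma is the form taken here by the oracles and the continuity theorem of \cite{Kri}.

\begin{lemma}[in $\ACA$]\label{cont}
For every sequence $x_i\in D_\rho$, there is $\alpha\in D_{0\to\rho}$ such that $\alpha i=x_i$ for
$i\in\NN$ and $\alpha\und$ is the least element of $D_\rho$. It is total if the $x_i$ are.
If $U\alpha=m\in\NN$, there is an integer $d$ such that $U\beta=m$ for every $\beta$, total or not, which
satisfies $\beta i=x_i$ for $i<d$.
\end{lemma}\noindent
Let $\alpha^d$ send $i<d$ to $x_i$, and every other argument to the least element. These functions
increase with $d$, and $\alpha$ is their supremum. If $U\alpha=m$, then $U\alpha^d=m$ for some $d$ by
continuity. Every $\beta$ as in the statement lies above $\alpha^d$.\qed

\smallskip\noindent
We call $\alpha$ the \emph{oracle} of the sequence. By choosing representatives, we see that
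$\CC_{0\to\rho}$ contains every sequence of elements of $\CC_\rho$, and has the same continuity property.

\begin{lemma}\label{compl}
At a type of level $\le n+1$, totality is a $\Pi^1_n$ property.
\end{lemma}\noindent
We argue by induction on the type. Pairs and lists add only a conjunction or a universal numerical
quantifier. The total elements of a type $\sigma$ of level $0$ are coded by integers, so the same holds for
$\sigma\to\tau$. If $\sigma$ has positive level, then $n\ge1$ and totality at $\sigma$ is $\Pi^1_{n-1}$.
Hence $\forall x\,(x\mbox{ total}\to Fx\mbox{ total})$ is $\Pi^1_n$.\qed

\subsection*{The three operators}
They are the least solutions of the following equations.

\smallskip\noindent
$\bullet$~~\emph{Spector's bar recursion} $\BB_{\rho,\tau}$. Here $Y:(0\to\rho)\to0$, \
$G:\rho^*\to\tau$ \ and \ $H:\rho^*\to(\rho\to\tau)\to\tau$:
$$\BB YGHs=\left\{\begin{array}{ll}Gs&\mbox{if }Y\hat s<|s|,\\
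Hs\,(\lambda x\;\BB YGH(s*x))&\mbox{otherwise.}\end{array}\right.$$

\noindent
$\bullet$~~\emph{Modified bar recursion} $\Psi_\rho$. Here $U:(0\to\rho)\to0$ and
$G:\rho^*\to(\rho\to0)\to0\to\rho$:
$$\Psi UGs=U\big(s\,@\,Gs(\lambda x\;\Psi UG(s*x))\big).$$
The operator of \cite{Kri} is an untyped version of the case where $G$ returns constant sequences.

\smallskip\noindent
$\bullet$~~\emph{Update recursion} $\Phi_\rho$. An object $\phi:0\to0\times\rho$ is read as a partial
sequence: $i\in\dom\phi$ means that the first component of $\phi i$ is not $0$. Let
$\phi^x_i=\lambda j\,(\mbox{if }j=i\mbox{ then }(1,x)\mbox{ else }\phi j)$. The values of $U$ are integers,
and
$$\Phi U\phi=U\phi\,\big(\lambda i\lambda x\,(\mbox{if }i\in\dom\phi\mbox{ then }0\mbox{ else }\Phi U\phi^x_i)\big).$$

\noindent
Let $\BB(n,l)$ be the set of the $\BB_{\rho,\tau}$ with $\rho$ of level $\le n$ and $\tau$ of level $\le l$,
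where $l$ may be $\infty$. \emph{Bar recursion of type $n$} is $\BB(n,\infty)$. Let $\Psi(n)$ and $\Phi(n)$
be the sets of the $\Psi_\rho$ and of the $\Phi_\rho$ with $\rho$ of level $\le n$.

If $\XX$ is a set of operators, $\FF(\XX)$ is the set of functions denoted by the closed terms of type
$1$ of $\TT+\XX$. We say that $\XX$ \emph{corresponds} to a theory if $\FF(\XX)$ is the set of provably
recursive functions of this theory.

\begin{theorem}\label{main}
Let $n\ge1$.\\
i)~~$\BB(n,l)$ corresponds to $\RF(n-1,\max(l,n+1))$, for $0\le l\le\infty$. Any union of such sets of
operators corresponds to the union of the associated theories.\\
ii)~~$\Psi(n)$ corresponds to $\Sigma^1_n$-$\DC$, and so does $\BB(n,l)$ for $l\le n+1$.\\
iii)~~$\Phi(n)$ corresponds to $\Pi^1_n$-$\CA$.
\end{theorem}\noindent
The proof occupies sections~\ref{invariant} to~\ref{realiz}.

\section{Dependent choice with an invariant}\label{invariant}
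For $1\le n\le k$, let $\DC(n,k)$ be the scheme
$$J(f)\land\forall g\big(J(g)\to\exists g'(J(g')\land A(g,g'))\big)\;\to\;
\exists h\big(h_0=f\land\forall i\,A(h_i,h_{i+1})\big)$$
where the \emph{relation} $A$ is $\Sigma^1_n$ and the \emph{invariant} $J$ is $\Sigma^1_k$.
The conclusion does not assert $J(h_i)$, so the scheme is not the same as $\Sigma^1_k$ dependent choice.

\begin{lemma}\label{dcnn}
Over $\ACA$, the scheme $\DC(n,n)$ is equivalent to $\Sigma^1_n$-$\DC$.
\end{lemma}\noindent
Dependent choice is the case where $J$ is always true. Conversely, let $J(g)$ be $\exists w\,J_0(g,w)$,
with $J_0$ in $\Pi^1_{n-1}$. The relation $J_0(g,w)\to J_0(g',w')\land A(g,g')$ between pairs is
$\Sigma^1_n$, and by hypothesis every pair has a successor. Take an infinite chain starting from a pair
$(f,w)$ which satisfies $J_0$. By induction, all its terms satisfy $J_0$.\qed

\begin{theorem}\label{refl}
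Over $\ACA$, the scheme $\DC(n,k)$ is equivalent to $\RF(n-1,k+1)$.
\end{theorem}\noindent
Assume reflection. The hypothesis of $\DC(n,k)$ is $\Pi^1_{k+1}$, so it holds in a $\beta_{n-1}$-model $M$
which contains $f$ and the parameters. By choosing least indices, we obtain a sequence $h_i\in M$ with
$h_0=f$ and $M\models J(h_i)\land A(h_i,h_{i+1})$. A $\Sigma^1_n$ formula which is true in $M$ is true.
This gives the conclusion.

\smallskip
Conversely, assume $\DC(n,k)$. Let $m=n-1$, and let $\varphi(f)$ be a true $\Pi^1_{k+1}$ formula.
In $\ACA$, it is equivalent to a formula $\varphi_0(f)$, where
$$\varphi_j(f,g_1,\ldots,g_{2j})\equiv\forall g\exists g'\,\varphi_{j+1}(f,g_1,\ldots,g_{2j},g,g')
\qquad(j<r),$$
$\varphi_r$ is arithmetical, and $\varphi_1,\ldots,\varphi_r$ are $\Pi^1_{k-1}$. The last existential
quantifier may be a dummy one. If $m\ge1$, let $\pi$ be a universal $P_{m-1}$ formula.

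A \emph{condition} $c$ is a list of reals $p_0=f,p_1,\ldots,p_d$, together with a finite set of
\emph{claims}. A claim is a tuple $(i_1,\ldots,i_{2j})$ of indices $\le d$, with $j\le r$, and it asserts
$\varphi_j(f,p_{i_1},\ldots,p_{i_{2j}})$. The empty tuple is a claim of every condition.
We write $q_i$ for a real which codes $(p_0,\ldots,p_i)$.

Let $J(c)$ say that $c$ is a condition whose nonempty claims are true. This formula is $\Pi^1_{k-1}$.
Let $A(c,c')$ say that $c'$ is a condition, that its list properly extends that of $c$, that it keeps the
claims of $c$, and that:

\smallskip\noindent
a)~~for each claim $\gamma$ of $c$ of length $<2r$ and each $i\le d$, some $(\gamma,i,i')$ is a claim
of~$c'$;\\
b)~~the claims of $c'$ of length $2r$ are true;\\
c)~~for $e,i\le d$, the $e$-th function recursive in the jump of $q_i$, if it is total, occurs in~$c'$;\\
d)~~(when $m\ge1$) for $e,i\le d$, if $\exists g\,\pi(e,q_i,g)$, then such a $g$ occurs in $c'$.

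\smallskip\noindent
Clauses (a) to (c) are arithmetical. Clause (d) is built from $\Sigma^1_m$ and $\Pi^1_m$ formulas by
disjunction and bounded quantifiers. So $A$ is $\Sigma^1_n$.

If $J(c)$ holds, every claim of $c$ is true, the empty one because $\varphi(f)$ is true. Finitely many
choices then give a $c'$ such that $J(c')$ and $A(c,c')$. Apply $\DC(n,k)$, starting from the list $(f)$
with the empty claim, and let $M$ be the union of the lists in the resulting chain.

By (c), $M$ is an $\omega$-model of $\ACA$. By (d) and induction on $j\le m$, the $P_j$ formulas are
absolute for $M$: a false formula $\forall g\,\neg C$ has a counterexample in $M$, and $C$ is absolute.
So $M$ is a $\beta_m$-model. Finally, every claim made in the chain is true in $M$. This holds by (b) for
length $2r$, and follows by (a) for the lengths $2r-2,\ldots,0$. Hence $M\models\varphi(f)$.\qed

\rem{For $n=1$, this is a form of the theorem of J\"ager and Strahm \cite{JS} on bar induction and
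$\omega$-model reflection. For $k=n$, see \cite[VII.7 and VIII.5]{Sim}.}

\section{Proving totality}\label{upper}

\begin{theorem}\label{total}
Let $1\le n\le k$. Let $\rho$ have level $\le n$ and $\tau$ have level $\le k+1$.\\
i)~~$\ACA+\DC(n,k)$ proves that $\BB_{\rho,\tau}$ is total.\\
ii)~~$\ACA+\DC(n,n)$ proves that $\Psi_\rho$ is total.\\
iii)~~$\RF(n,0)$ proves that $\Phi_\rho$ is total.
\end{theorem}\noindent
By lemma~\ref{compl}, totality is $\Pi^1_{n-1}$ at the types $\rho$, $\rho^*$ and $0\to0\times\rho$, and it is
$\Pi^1_k$ at the type $\tau$.

\smallskip\noindent
i)~~Fix total $Y,G,H$. Let $J(s)$ say that $s$ is total and that $\BB YGHs$ is not. Let $A(s,s')$ say that
$Y\hat s\ge|s|$ and that $s'=s*x$ for some total $x$. Then $J$ is $\Sigma^1_k$ and $A$ is $\Sigma^1_n$.

Suppose $J(s)$. The integer $Y\hat s$ is defined, and it is not smaller than $|s|$, because $Gs$ is total.
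Since $H$ is total, $\lambda x\;\BB YGH(s*x)$ is not. So there is an $s'$ with $A(s,s')$ and $J(s')$.

If some list satisfied $J$, then $\DC(n,k)$ would give an infinite sequence of total elements, whose
oracle $\alpha$ satisfies $Y(\widehat{\bar\alpha j})\ge j$ for all large $j$. But $Y\alpha$ is an integer,
and $Y(\widehat{\bar\alpha j})=Y\alpha$ for all large $j$ by lemma~\ref{cont}. This is a contradiction.

\smallskip\noindent
ii)~~Fix total $U,G$. Let $J(s)$ say that $s$ is total and that $\Psi UGs=\und$. If $J(s)$ holds, then
$\lambda x\;\Psi UG(s*x)$ is not total, so $J(s*x)$ holds for some $x$. The formula $J$ is $\Pi^1_{n-1}$,
so we may include it in the relation. If some list satisfied $J$, then $\DC(n,n)$ would give a total
oracle $\alpha$ with $J(\bar\alpha j)$ for all large $j$. By lemma~\ref{cont}, for large $j$ we have
$U(\bar\alpha j\,@\,\beta)=U\alpha\in\NN$, whatever $\beta$ may be. Thus
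$\Psi UG(\bar\alpha j)\ne\und$, a contradiction.

\smallskip\noindent
iii)~~Fix a total $U$. Call $\phi$ \emph{bad} if it is a total oracle and $\Phi U\phi=\und$. Every total
element lies above the oracle of its values. So it is enough to show that nothing is bad.
Say that $\phi'$ \emph{extends} $\phi$ if, for every $i$, either $\phi'i=\phi i$ or
$i\in\dom\phi'\setminus\dom\phi$. This relation is transitive.

Suppose that $\phi_0$ is bad, and let $M$ be a $\beta_n$-model which contains $U$ and $\phi_0$. Given a bad
$\phi_j\in M$, consider the statement ``$\phi_j$ has a bad extension whose domain contains $j$''. It is
$\Sigma^1_n$, so it is absolute for $M$. If it is true, let $\phi_{j+1}$ be the first such extension in $M$.
Otherwise let $\phi_{j+1}=\phi_j$. This recursion is arithmetical in $M$.

For each $i$, the value $\phi_ji$ is constant for $j>i$. Indeed, if $i\notin\dom\phi_{i+1}$, then no bad
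extension of $\phi_i$ has $i$ in its domain. Let $\phi$ be the oracle of these final values. It is total
and extends every $\phi_j$. It is bad, since otherwise $\Phi U\phi_j$ would be defined for large $j$, by
lemma~\ref{cont}.

Since $U$ is total, there are $i\notin\dom\phi$ and a total $x$ such that $\phi^x_i$ is bad. This is a bad
extension of $\phi_i$ whose domain contains $i$. Therefore $i\in\dom\phi_{i+1}\subset\dom\phi$, a
contradiction.\qed

\smallskip
The constants of $\TT$ are provably total in $\ACA$, by full induction. So if a theory containing $\ACA$
proves that the operators of $\XX$ are total, it proves the same of each closed term of $\TT+\XX$. For a
term of type~1, this says that a function with a $\Sigma^0_1$ graph is everywhere defined.
With lemma~\ref{dcnn}, theorem~\ref{refl} and (F2), we obtain one half of theorem~\ref{main}:
\emph{the definable functions are provably recursive}.

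All these theories are true. So the three operators belong to $\CC$, where they satisfy their equations.

\section{Interpreting reflection}\label{dialectica}
We first dispose of the values of low level, by a known device (see \cite{BO2}).

\begin{lemma}\label{low}
In $\CC$, the operators of $\BB(n,n+1)$ are definable in $\TT+\BB(n,0)$.
\end{lemma}\noindent
By continuity, the lists at which a bar recursion does not stop contain no infinite chain of one step
extensions. So equations between bar recursions can be checked by bar induction.

If $\tau$ is a retract of $\tau'$, we obtain $\BB_{\rho,\tau}$ from $\BB_{\rho,\tau'}$ by composing $G$, $H$
and the result with the two maps of the retraction. We may therefore suppose that $\tau$ is
$\sigma\to0$, with $\sigma$ of level $n$.

Fix $Y,G,H$ and $v:\sigma$. For $t:(\rho\times\sigma)^*$, let $t'$ be the list of its first components. Let
$t''$ be the second component of its last entry, or $v$ if $t$ is empty. An instance of
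$\BB_{\rho\times\sigma,0}$ defines
$$Et=\left\{\begin{array}{ll}Gt't''&\mbox{if }Y\widehat{t'}<|t|,\\
Ht'\big(\lambda x\lambda v'\,E(t*(x,v'))\big)t''&\mbox{otherwise.}\end{array}\right.$$
By bar induction, $Et=\BB YGHt't''$. Hence $\BB YGHsv=Et$, where $t$ is the list of the
pairs $(s_i,v)$.\qed

\smallskip
Let $\XX$ be a set of Spector operators. Let $\SSS$ be classical arithmetic in all finite types, over the
terms of $\TT+\XX$, with equations between integers as atomic formulas. Its axioms are:

\smallskip\noindent
$\bullet$~~induction for all formulas;\\
$\bullet$~~\emph{quantifier free choice}, $\forall x\exists y\,q(x,y)\to\exists F\forall x\,q(x,Fx)$, at all types;\\
$\bullet$~~all the universal sentences which are true in $\CC$.

\smallskip\noindent
The letters $p,q$ denote quantifier free formulas. Below, whenever we replace a term by an equal one inside
such a formula, we use an axiom of the last group. The theory $\SSS$ contains $\EE$.

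We use G\"odel's functional interpretation, combined with the negative translation
\cite[chapter~10]{Koh}: \emph{if $\SSS$ proves $\forall x\exists y\,q(x,y)$, there is a closed term $t$ of
$\TT+\XX$ such that $\forall x\,q(x,tx)$ is true in $\CC$.} Thus every provably recursive function of a
subtheory of $\SSS$ belongs to $\FF(\XX)$.

The next two lemmas are due in substance to Kreisel \cite{Kre} and Howard \cite{How1}. We prove them
because the types matter.

\begin{lemma}\label{nf}
In $\SSS$, each $P_j$ formula is equivalent to a formula $\forall v\exists w\,q(v,w)$, with $v,w$ of level
$\le j$. It is then equivalent to $\exists u\forall v\,q(v,uv)$, with $u$ of level $\le j+1$.
\end{lemma}\noindent
The second assertion follows from the first by quantifier free choice. The first is clear for $j=0$.
If $A$ is equivalent to $\exists u\forall v\,q(v,uv)$, then $\forall f\,\neg A$ is equivalent to
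$\forall(f,u)\,\exists v\,\neg q(v,uv)$, and the levels are as stated.\qed

\begin{lemma}\label{barind}
Let $Q(s)$ be $\forall v\exists w\,q(s,v,w)$, where $s:\rho^*$, and let $\tau$ be the type of the functions
from $v$ to $w$. If $\XX$ contains $\BB_{\rho,\tau}$ and $\BB_{\rho,0}$, then $\SSS$ proves
$$\forall s\big(Y\hat s<|s|\to Q(s)\big)\land\forall s\big(\forall x\,Q(s*x)\to Q(s)\big)\;\to\;Q(\langle\rangle).$$
\end{lemma}\noindent
By the first hypothesis and quantifier free choice, there is $G$ such that
$$Y\hat s<|s|\;\to\;q(s,v,Gsv).\eqno(1)$$
Let $s$, $v$ and $U:\rho\to\tau$ be given. There are $x,v',w$ such that
$q(s*x,v',Uxv')\to q(s,v,w)$. Indeed, either the premise fails for some $x,v'$, or $\forall x\,Q(s*x)$
holds, and then the second hypothesis provides $w$. By quantifier free choice, there are $X,V,H$ such that
$$q\big(s*XsUv,\;VsUv,\;U(XsUv)(VsUv)\big)\;\to\;q(s,v,HsUv).\eqno(2)$$
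Let $E=\BB_{\rho,\tau}YGH$, and suppose that $q(\langle\rangle,v^0,E\langle\rangle v^0)$ fails for some $v^0$.
By primitive recursion, define $s^0=\langle\rangle$ and
$$U^j=\lambda x\,E(s^j*x),\qquad s^{j+1}=s^j*Xs^jU^jv^j,\qquad v^{j+1}=Vs^jU^jv^j.$$
If $q(s^j,v^j,Es^jv^j)$ fails, then $Y\widehat{s^j}\ge j$ by (1). So $Es^j=Hs^jU^j$, and (2) shows that
$q(s^{j+1},v^{j+1},Es^{j+1}v^{j+1})$ fails as well. By induction, $Y\widehat{s^j}\ge j$ for every $j$.

Let $\alpha j$ be the last entry of $s^{j+1}$, and consider the term
$$\theta=\BB_{\rho,0}\,Y\,(\lambda s\,|s|)\,\big(\lambda s\lambda F\;F(\alpha|s|)\big)\,\langle\rangle.$$
In $\CC$, for all values of its variables, $\theta$ is the least $j$ such that $Y\widehat{s^j}<j$. Such a $j$
exists by continuity. So the universal closure of $Y\widehat{s^\theta}<\theta$ is an axiom of $\SSS$, and we
have a contradiction. Thus $q(\langle\rangle,v,E\langle\rangle v)$ holds for every $v$.\qed

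\begin{theorem}\label{lower}
If $1\le n\le k$ and $\XX$ contains $\BB(n,k+1)$, then $\SSS$ proves $\ACA$ and $\DC(n,k)$.
\end{theorem}\noindent
We begin with the instances of $\DC(n,k)$ in which $A\in P_j$ for some $j<n$, and $J$ is $\neg K$ with
$K\in P_k$. By lemma~\ref{nf}, we can write
$$A(g,g')\leftrightarrow\exists a\forall z\,p(g,g',a,z),\qquad
K(g)\leftrightarrow\forall v\exists w\,q(g,v,w),$$
where $a,z$ have level $\le n$ and $v,w$ have level $\le k$. Let $\rho$ be the type of the pairs $(g,a)$.
Its level is $\le n$.

Assume the hypothesis of the scheme, and suppose that its conclusion is false. A finite or infinite sequence of
pairs $(g_i,a_i)$ is called \emph{legal} if $p(g_{i-1},g_i,a_i,z)$ holds for every index $i$ and every $z$,
where $g_{-1}=f$. For a list $s$ of such pairs, let $s^\circ$ be its last real $g_{|s|-1}$.

An infinite legal sequence would give the conclusion of the scheme. So, for every $\alpha:0\to\rho$, the
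condition fails at some $(i,z)$. By quantifier free choice, there is $Y$ such that it fails at the index
$Y\alpha$, for some $z$. In particular, if $Y\hat s<|s|$, then $s$ is not legal.

Let $Q(s)$ be the formula ``if $s$ is legal, then $K(s^\circ)$''. It can be written
$$\forall v\,\exists(w,i,z)\,\Big(q(s^\circ,v,w)\lor\big(i<|s|\land\neg p(g_{i-1},g_i,a_i,z)\big)\Big).$$
The associated type $\tau$ has level $\le k+1$. We have just checked the first hypothesis of
lemma~\ref{barind}. For the second, suppose that $Q(s)$ fails, so that $s$ is legal and $J(s^\circ)$ holds.
Take $g'$ such that $J(g')$ and $A(s^\circ,g')$, and then $a$ such that $\forall z\,p(s^\circ,g',a,z)$. The list
$s*(g',a)$ is legal, and $Q$ fails for it.

The lemma gives $Q(\langle\rangle)$, that is $\neg J(f)$, a contradiction. This proves the instances
considered.

\smallskip
Now take for $J$ a true formula, take $f(0)=0$, and take for $A(g,g')$ the $P_0$ formula
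$$\forall x\,\Big(g'(0)=g(0)+1\land\big(R(g(0),x)\to R(g(0),g'(1))\big)\Big).\eqno(3)$$
Every $g$ has a successor for this relation. From the chain $h$, we obtain the function
$i\mapsto h_{i+1}(1)$, which satisfies $(\mu)$. Therefore $\SSS$ proves $\ACA$, and the normal forms are available.

In a general instance, the invariant is then equivalent to some $\neg K$ with $K\in P_k$, and the relation
to some $\exists w'A_0(g,g',w')$ with $A_0\in P_{n-1}$. We apply the first part to the relation
$A_0(g,g',w')$ between the pairs $(g,w)$ and $(g',w')$, with the invariant $J(g)$.\qed

\smallskip
By theorem~\ref{refl}, $\SSS$ proves $\RF(n-1,k+1)$ whenever $\XX$ contains $\BB(n,k+1)$. With
lemmas~\ref{dcnn} and~\ref{low}, this completes the proof of theorem~\ref{main} for Spector's operators.

\section{Realizing choice and comprehension}\label{realiz}
For the other two operators, we use the typed form of classical realizability found in \cite{BO1,Ber}.
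Formulas are written with $\to$ and $\forall$, starting from the quantifier free formulas $R$, which are
treated as atoms and include $\bot$.

Fix a set $P\subset\NN$. Each formula $A$, with parameters, has a type $[A]$ and a set of \emph{realizers}
$|A|\subset\CC_{[A]}$:

\smallskip\noindent
$\bullet$~~$[R]=0$. The set $|R|$ is $\NN$ if $R$ is true, and $P$ if $R$ is false.\\
$\bullet$~~$[A\to A']=[A]\to[A']$. A realizer sends $|A|$ into $|A'|$.\\
$\bullet$~~$[\forall x\,A]=0\to[A]$ and $[\forall f\,A]=1\to[A]$. A realizer sends each value of the variable to
a realizer of the corresponding instance.

\smallskip\noindent
A formula of $P_j$ has a type of level $j+1$. Let $\cst(m)$ denote the functional, of the appropriate type,
with constant value $m$. If $m\in P$, then $\cst(m)$ realizes every formula.

A closed term of $\TT+\XX$ \emph{realizes} a formula if it belongs to the set of realizers of its universal
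closure, for every $P$. We use the soundness theorem for this interpretation, which is modified realizability
after the negative translation and Friedman's translation: \emph{the axioms of $\EE$ are realized in $\TT$, and the
formulas realized in $\TT+\XX$ are closed under classical deduction.}

Suppose that $t$ realizes $\forall x\,\neg\forall y\,R(x,y)$. Given $m$, take $P=\{y\;;\;R(m,y)\mbox{ is false}\}$.
Then $\lambda y\,y\in|\forall y\,R(m,y)|$, so $tm(\lambda y\,y)\in P$. Therefore, if the axioms of a theory are
realized in $\TT+\XX$, its provably recursive functions belong to $\FF(\XX)$.

\begin{theorem}\label{realDC}
The axioms of $\Sigma^1_n$-$\DC$ are realized in $\TT+\Psi(n)$.
\end{theorem}\noindent
This is the argument of \cite{BO1,Kri}, with the levels counted. As at the end of the proof of
theorem~\ref{lower}, it is enough to treat dependent choice for $A\in P_j$ with $j<n$. The relation (3) then
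gives $\ACA$, and a further existential quantifier is absorbed by pairing. Writing $h_{-1}$ for $f$, let
$$r\in|\forall g\,\neg\forall g'\,\neg A(g,g')|,\qquad r'\in|\forall h\,\neg\forall i\,A(h_{i-1},h_i)|.$$
We must compute an element of $P$ from $r$, $r'$ and the parameters.

The type $\rho=1\times[A]$ has level $\le n$. A sequence of pairs $(g_i,a_i)$ is now called \emph{legal} if
$a_i\in|A(g_{i-1},g_i)|$ for every index $i$, where $g_{-1}=f$. We define $s^\circ$ as before. For
$\alpha=(g_i,a_i)_{i\in\NN}$, let $h$ code the sequence $(g_i)$, and set
$$U\alpha=r'h(\lambda i\,a_i),\qquad
GsF=\lambda i\,\Big(0,\;\cst\big(rs^\circ(\lambda g\lambda a\,F(g,a))\big)\Big).$$
If $\alpha$ is legal, then $U\alpha\in P$.

Let $s$ be legal, and let $F=\lambda x\,\Psi UG(s*x)$. Suppose that $Fx\in P$ whenever $s*x$ is legal.
Then $\lambda g\lambda a\,F(g,a)$ realizes $\forall g'\neg A(s^\circ,g')$, so that $rs^\circ$ sends it into $P$.
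Hence $s\,@\,GsF$ is legal, and $\Psi UGs\in P$.

So if $\Psi UG\langle\rangle\notin P$, there is an infinite legal sequence $\alpha$ such that
$\Psi UG(\bar\alpha j)\notin P$ for every $j$. But for large $j$ this integer is $U\alpha$, by continuity, and
$U\alpha\in P$. Therefore $\Psi UG\langle\rangle\in P$.\qed

\begin{theorem}\label{realCA}
The axioms of $\Pi^1_n$-$\CA$ are realized in $\TT+\Phi(n)$.
\end{theorem}\noindent
Following the method of \cite{Ber}, we realize, for $A\in P_j$ with $j<n$, the formula
$$\exists h\,\forall i\,\forall f\,\big(A(i,f)\to A(i,h_i)\big).\eqno(4)$$
This is enough. The case where $A$ is $R(i,f(0))$ gives $(\mu)$. Moreover, (4) makes
$\exists f\,A(i,f)$ equivalent to $A(i,h_i)$, so that comprehension for $P_j$ implies comprehension for $P_{j+1}$.

Let $r\in|\forall h\,\neg\forall i\forall f(A(i,f)\to A(i,h_i))|$, and let $\rho=1\times[A]$, whose level is
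$\le n$. Given $\phi:0\to0\times\rho$, write $(h_i,a_i)$ for the second component of $\phi i$. Set
$$U\phi F=rh\,\Big(\lambda i\lambda f\lambda a\,
\big(\mbox{if }i\in\dom\phi\mbox{ then }a_i\mbox{ else }\cst(Fi(f,a))\big)\Big).$$
Call $\phi$ \emph{legal} if $a_i\in|A(i,h_i)|$ for $i\in\dom\phi$, and $\phi i=0$ for the other $i$.
Let $Z$ be the set of legal $\phi$ such that $\Phi U\phi\notin P$, ordered by extension of partial sequences.

The set $Z$ contains the union of each of its increasing sequences, by continuity of $\Phi U$. A chain of partial
sequences has a countable cofinal subset. So if $Z$ is not empty, it has a maximal element $\phi$.

If $i\notin\dom\phi$ and $a\in|A(i,f)|$, then $\phi_i^{(f,a)}$ is legal, and $\Phi U\phi_i^{(f,a)}\in P$ by
maximality. Therefore, in the computation of $\Phi U\phi$, the second argument of $r$ realizes
$\forall i\forall f(A(i,f)\to A(i,h_i))$. It follows that $\Phi U\phi\in P$, a contradiction.

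So $Z$ is empty. In particular $\Phi U0\in P$, and $\lambda r\,\Phi U0$ gives the required realizer.\qed

\smallskip\noindent
The proof of theorem~\ref{main} is now complete.

\section{The hierarchy, and bar recursion of type 2}\label{conseq}

\begin{corollary}\label{chain}
For every $n\ge1$, we have $\FF(\Psi(n))=\FF(\BB(n,0))=\FF(\BB(n,n+1))$ and
$$\FF(\BB(n,n+1))\subsetneq\FF(\BB(n,n+2))\subsetneq\cdots\subsetneq\FF(\BB(n,\infty))
\subsetneq\FF(\Phi(n))\subsetneq\FF(\Psi(n+1)).$$
\end{corollary}\noindent
The equalities are part of theorem~\ref{main}.

Each theory $\RF(m,l)$ proves that every real has an $\omega$-jump, since its finite jumps lie in a coded
$\omega$-model. So it proves that every coded $\omega$-model has a satisfaction relation, and satisfies full
induction. Suppose that such a theory proves the existence of an $\omega$-model of a recursively axiomatized theory
$S$. It then proves that the $\Pi^0_2$ theorems of $S$ are true. Its provably recursive functions therefore include those
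of $S$, and also their diagonal function. It remains to produce the models.

\smallskip\noindent
$\bullet$~~Let $l\ge n+1$. By means of a universal formula, the scheme of $\RF(n-1,l)$ becomes a single
$\Pi^1_{l+1}$ sentence. The theory $\RF(n-1,l+1)$ proves this sentence and reflects it.

\smallskip\noindent
$\bullet$~~In $\RF(n,0)$, take a $\beta_n$-model $M$. Suppose that $f\in M$ and $M\models\varphi(f)$, where
$\varphi$ is any formula. Consider the statement ``there is a $\beta_{n-1}$-model, given with its satisfaction
relation, which contains $f$ and satisfies $\varphi(f)$''. It is $\Sigma^1_n$ in $f$ and the code of $\varphi$.
It is true, as $M$ itself shows, so it holds in $M$. Thus $M\models\RF(n-1,\infty)$.

\smallskip\noindent
$\bullet$~~``Every real belongs to a $\beta_n$-model'' is a $\Pi^1_{n+2}$ sentence. The theory $\RF(n,n+2)$, which
is $\Sigma^1_{n+1}$-$\DC$, proves it and reflects it.\qed

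\rem{It follows that update recursion of level $n$ cannot be defined from modified bar recursion of level $n$,
nor from Spector's operators of type $n$. So the equivalence proved in \cite{Pow} cannot preserve levels.
It follows also that $n+1$ is the least type at which Spector's operators interpret $\Pi^1_n$-$\CA$.}

Let $\KP$ be Kripke--Platek set theory, with infinity and with foundation for all formulas.
\emph{$\Pi_k$ reflection} is the scheme which says that a true $\Pi_k$ formula holds in some nonempty transitive set
containing its parameters. \emph{First order reflection} is the union of these schemes.

\begin{theorem}\label{two}\ \\
i)~~$\BB(1,\infty)\cup\BB(2,0)$ corresponds to $\Sigma^1_2$-$\DC+\BI$.\\
ii)~~For $k\ge3$, $\BB(1,\infty)\cup\BB(2,k+1)$ corresponds to $\KP$ with $\Pi_k$ reflection.\\
iii)~~Bar recursion of type 2 corresponds to $\KP$ with first order reflection.
\end{theorem}\noindent
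Assertion (i) follows from theorem~\ref{main} and (F1). Assertion (iii) follows from (ii), by taking the union
over $k$. For (ii), it is enough to show that $\BI+\RF(1,k+1)$ and $\KP$ with $\Pi_k$ reflection interpret each
other without changing the integers. This uses only the standard translations between analysis and set theory.

\smallskip
We work first in $\BI+\RF(1,k+1)$, and interpret sets as well founded trees up to bisimilarity.
By \cite[VII.3]{Sim}, arithmetical transfinite recursion suffices to verify extensionality, pairing, union, infinity
and $\Delta_0$ separation, and to show that the translation of a $\Pi_k$ formula is $\Pi^1_{k+1}$. This principle
holds in our theory and in every $\beta_1$-model \cite[VII.2]{Sim}. The foundation scheme follows from $\BI$.

Let $\varphi(a)$ be a true $\Pi_k$ formula. Its translation holds in a $\beta_1$-model $M$ which contains a tree
for $a$. Well foundedness and bisimilarity are absolute for $M$. Graft all the well founded trees of $M$ onto a
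common root. The resulting tree represents a transitive set $z$, with $a\in z$, and truth in $z$ is truth of the
translation in $M$. So $\varphi(a)$ holds in $z$. This proves $\Pi_k$ reflection, which implies $\Delta_0$ collection.

\smallskip
Conversely, we work in $\KP$ with $\Pi_k$ reflection. For transitive sets, admissibility is expressed by a
$\Pi_3$ sentence, which we can reflect together with any $\Pi_k$ formula. By reflecting $\varphi^L(a)$ and
$a\in L$ in an admissible set, we see that $\Pi_k$ reflection holds in $L$. So we may assume $V=L$.

Every set belongs to an admissible set, and therefore every well founded tree of integers has a rank function.
It follows that the reals satisfy $\BI$. It follows also that $\Pi^1_1$ formulas are $\Delta_1$, and hence that
$\Pi^1_{k+1}$ formulas are $\Pi_k$.

Let $\varphi(f)$ be a true $\Pi^1_{k+1}$ formula. We reflect its $\Pi_k$ form, together with admissibility, $V=L$,
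and the sentence ``every set belongs to an admissible set''. We obtain a set $L_\xi$, containing $f$, whose reals
satisfy $\varphi(f)$. The elements of $L_\xi$ which are definable in it from $f$ form an elementary submodel, and
they are enumerated by their definitions. The reals of this submodel thus form a coded $\omega$-model $M$ of
$\ACA+\varphi(f)$. A tree of $M$ with no branch in $M$ has none in $L_\xi$. It then has a rank function, so it has
no branch at all. Therefore $M$ is a $\beta_1$-model.\qed

\rem{Ordinal analyses are available for these set theories: Rathjen \cite{Rat} for $\Pi_3$ reflection, and
Stegert \cite{Ste} and Arai \cite{Ara} for first order reflection. Pohlers and Stegert \cite{PS} describe the
provably recursive functions of the latter theory by a subrecursive hierarchy. By theorem~\ref{two}, their
description is also a description of the functions definable by bar recursion of type~2.}

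\begin{thebibliography}{99}\small

\bibitem{Ara} T. Arai. A simplified ordinal analysis of first-order reflection.
J. Symb. Log. 85 (2020).

\bibitem{BBC} S. Berardi, M. Bezem, T. Coquand. On the computational content of the axiom of choice.
J. Symb. Log. 63 (1998), 600--622.

\bibitem{Ber} U. Berger. A computational interpretation of open induction. Proc. LICS 2004.

\bibitem{BO1} U. Berger, P. Oliva. Modified bar recursion and classical dependent choice.
Logic Colloquium '01, A K Peters (2005), 89--107.

\bibitem{BO2} U. Berger, P. Oliva. Modified bar recursion. Math. Struct. Comput. Sci. 16 (2006), 163--183.

\bibitem{Fef} S. Feferman. The proof theory of classical and constructive inductive definitions.
A forty year saga, 1968--2008. In: Ways of Proof Theory, Ontos (2010).

\bibitem{Fri} H. Friedman. Some systems of second order arithmetic and their use.
Proc. ICM Vancouver 1974, vol.~1, 235--242.

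\bibitem{How1} W. A. Howard. Functional interpretation of bar induction by bar recursion.
Compositio Math. 20 (1968), 107--124.

\bibitem{How2} W. A. Howard. Ordinal analysis of bar recursion of type zero.
Compositio Math. 42 (1981), 105--119.

\bibitem{How3} W. A. Howard. Ordinal analysis of simple cases of bar recursion.
J. Symb. Log. 46 (1981), 17--30.

\bibitem{HK} W. A. Howard, G. Kreisel. Transfinite induction and bar induction of types zero and one, and the role
of continuity in intuitionistic analysis. J. Symb. Log. 31 (1966), 325--358.

\bibitem{JS} G. J\"ager, T. Strahm. Bar induction and $\omega$ model reflection.
Ann. Pure Appl. Logic 97 (1999), 221--230.

\bibitem{Koh} U. Kohlenbach. Applied Proof Theory: Proof Interpretations and their Use in Mathematics.
Springer (2008).

\bibitem{Kre} G. Kreisel. Interpretation of analysis by means of constructive functionals of finite types.
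In: Constructivity in Mathematics, North-Holland (1959), 101--128.

\bibitem{Kri} J.-L. Krivine. Bar recursion in classical realisability: dependent choice and continuum hypothesis.
arXiv:1502.00112.

\bibitem{LN} J. Longley, D. Normann. Higher-Order Computability. Springer (2015).

\bibitem{PS} W. Pohlers, J.-C. Stegert. Provably recursive functions of reflection.
In: Logic, Construction, Computation, Ontos (2012).

\bibitem{Pow} T. Powell. The equivalence of bar recursion and open recursion.
Ann. Pure Appl. Logic 165 (2014), 1727--1754.

\bibitem{Rat} M. Rathjen. Proof theory of reflection. Ann. Pure Appl. Logic 68 (1994), 181--224.

\bibitem{Sim} S. G. Simpson. Subsystems of Second Order Arithmetic, 2nd edition.
Cambridge University Press (2009).

\bibitem{Spe} C. Spector. Provably recursive functionals of analysis: a consistency proof of analysis by an extension
of principles formulated in current intuitionistic mathematics. Proc. Sympos. Pure Math. 5 (1962), 1--27.

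\bibitem{Ste} J.-C. Stegert. Ordinal proof theory of Kripke--Platek set theory augmented by strong reflection
principles. Thesis, M\"unster (2010).

\end{thebibliography}

\end{document}
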